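\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\g{\mathfrak{g}}
\def\gc{\mathfrak{g}_{\mathbb{C}}}
\def\s{\mathfrak{s}}
\def\z{\mathfrak{z}}
\def\f{\mathfrak{f}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cB{\mathcal{B}}
\def\cQ{\mathcal{Q}}
\def\Ad{{\rm Ad}}
\def\ad{{\rm ad}}
\def\la{\langle}
\def\ra{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\centerline{\Large \bf Complete sets of constants of motion and minimal}
\vskip 0.25cm
\centerline{\Large \bf superposition rules for Lie--Hamilton systems}
\vskip 0.6cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
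The {\it coalgebra method} turns Casimir functions into constants of motion for the diagonal prolongations of a Lie--Hamilton system, but it does not say whether there are enough of them. We study this question with weighted coproducts. For an arbitrary Lie--Hamilton algebra we determine exactly when Casimir functions yield a superposition rule. For a reductive one we obtain, among the functions of the momenta, an involutive family of the largest possible size and complete sets of constants of motion. When the momentum map is an immersion, we obtain a superposition rule with the least possible number of particular solutions. The momenta may lie on arbitrary singular orbits. The main tool is an additivity law for the symplectic forms of adjoint orbits along isospectral families. It also proves that Gaudin models, and argument shift families with any regular shift, are complete on all orbits, and it gives a classification-free proof of Elashvili's equality for the index of centralisers.
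\end{abstract}

{\bf AMS:} 34A26 (primary) 17B08, 17B63, 37J35 (secondary)

\section{Introduction}

A {\it superposition rule} recovers every solution of a nonautonomous system from finitely many solutions and some constants. The systems that have one are the {\it Lie systems} \cite{LS,CGM07}. Finding such a rule amounts to finding enough constants of motion for several copies of the system, and in general this requires integration.

For {\it Lie--Hamilton systems} \cite{CLS13}, Ballesteros, Cari\~nena, Herranz, de Lucas and Sard\'on found an algebraic source of such constants. Their main theorem \cite[Theorem 26]{BCHLS} applies the coproduct to a Casimir function. On $m$ copies of the system it gives $m-1$ constants in involution, which are independent if none of them is trivial, and further constants by permuting the copies. Later work applied it to planar systems \cite{BHLS15}, and the use of left and right coproducts raised the count to $2m-3$ constants per Casimir function \cite{BBHMR09,BCFHL21,CHL25}. In these works it is checked for each system whether the constants suffice.

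They often do not. As an example, consider the equation
\begin{equation}\label{Ric}
\frac{{\rm d}P}{{\rm d}t}=[A(t),P],\qquad A(t)\in\mathfrak{su}(2p),\qquad p\ge 2,
\end{equation}
for a Hermitian projector $P$ of rank $p$, which is a matrix Riccati equation in an affine chart. Even with all Casimir functions, the theorem above gives at most $(m-1)(2p-1)$ independent constants in involution. We shall see that the true maximum for $m\ge2$ is $(m-2)p^2+p$. Moreover, three particular solutions determine the general one, but for $p\ge7$ the theorem provides too few constants to do so.

In this work we make both parts of that theorem optimal for analytic systems with a reductive Lie--Hamilton algebra $\g$. To state the results briefly, suppose that the momentum map $J:N\to\g^*$ is generically an immersion, which is necessary for any method based on $\g$ alone to give a superposition rule. Let $n=\dim N$. Let $\rho_m$ be the generic dimension of the coadjoint orbit of a sum of $m$ momenta, and let $m_0$ be Lie's lower bound for the number of particular solutions in a superposition rule. We use the functions $C\big(\sum_i c_iJ(x_{(i)})\big)$, where $C$ is a Casimir function and the weights $c_i$ are arbitrary. Those of \cite{BCHLS} have weights $0$ and $1$.
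\begin{enumerate}
\item For every $m$, an explicit subfamily contains $mn-\frac12(m\rho_1+\rho_m)$ independent constants in involution, and no involutive family of constants is larger (Theorem \ref{ThInv}).
\item For $m\ge m_0+2$, every $t$-independent constant of motion is locally a function of the weighted ones. For $m=m_0+1$ the same holds under a regularity condition, and it holds unconditionally for a second explicit family (Theorem \ref{ThAll}).
\item These constants give a superposition rule with exactly $m_0$ particular solutions (Theorem \ref{ThSup}).
\end{enumerate}
For an arbitrary $\g$, Proposition \ref{Crit} decides whether the weighted constants give a superposition rule at all.

Weighted sums are not new. They come from the argument shift method \cite{MF}, and they appear in bending flows and loop coproducts \cite{FM03,Mu10}. Our involutive family is the one in \cite{FM03,Jo10}, and Jovanovi\'c proved that it is complete on generic orbits of compact groups \cite{Jo10}. Panasyuk proved completeness of Gaudin models on a class of orbits that includes generic and semisimple ones \cite{Pa03}. His criterion assumes a locally free action and an equality of indices. Related results for Hitchin systems cover parahoric residues \cite{BKV} and symplectic leaves of moduli of Higgs vector bundles \cite{LL26}. The momenta of a Lie--Hamilton system, however, are prescribed: they may lie on any orbit, and the action need not be locally free. To our knowledge, completeness in this generality is new, as are statements 2 and 3. We credit the ideas behind each proof where they are used.

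Section 2 collects the facts on Lie algebras that we need, and Section 3 introduces weighted coproducts. Section 4 treats constants of motion in involution and Section 5 complete sets of constants. Superposition rules are derived in Section 6. Section 7 contains applications and Section 8 lists what remains open.

\section{Preliminaries}

Let $\g$ be a real Lie algebra of dimension $r$. We regard its symmetric algebra $S_\g$ as the algebra of polynomials on $\g^*$. A {\it Casimir function} is a $C\in S_\g$ such that $\mu([{\rm d}C_\mu,v])=0$ for all $\mu\in\g^*$ and $v\in\g$.

By a {\it reductive} algebra we mean $\g=\z\oplus\s$, with centre $\z$ and $\s\neq0$ semisimple. In this case we identify $\g^*$ with $\g$ through a nondegenerate invariant symmetric form $\la\cdot,\cdot\ra$. The Casimir functions are freely generated by homogeneous polynomials $C_1,\dots,C_\ell$, which we choose to be linear coordinates on $\z$ together with basic invariants of $\s$. Put $\chi=(C_1,\dots,C_\ell)$. Let $G$ be the adjoint group of $\gc$, and let $B$ be a Borel subgroup. Let $\mathfrak b=\mathfrak h\oplus\mathfrak n$ be the corresponding Borel subalgebra of $\gc$, with $\mathfrak h$ a Cartan subalgebra and $\mathfrak n$ the nilradical. The centraliser of $x$ is the orthogonal complement of $[\gc,x]$, and $x$ is {\it regular} if its centraliser has dimension $\ell$. We use the following classical facts.
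\begin{itemize}
\item[(F1)] Each fibre of $\chi:\gc\to\C^\ell$ is a finite union of orbits. The restriction $\chi|_{\mathfrak h}$ has finite fibres, and $\chi$ is constant on $\lambda+\mathfrak n$ for each $\lambda\in\mathfrak h$ \cite{Ko63}.
\item[(F2)] If $x$ is regular, the gradients $\nabla C_j(x)$ form a basis of its centraliser \cite{Ko63}.
\item[(F3)] The non-regular elements form a closed subset of codimension $3$ \cite{Ve72}.
\item[(F4)] If $U\subset\C^m$ is the complement of an algebraic subset of codimension at least $3$, then every regular function on $U$ is a polynomial, and the first cohomology of the structure sheaf of $U$ vanishes \cite[Theorem 3.8]{Ha67}.
\end{itemize}
An orbit does not meet the closure of another orbit of the same dimension. Hence (F1) gives:
\begin{itemize}
\item[(F5)] A continuous map into $\gc$ along which both $\chi$ and the dimension of the orbit are constant takes its values locally in one orbit.
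\end{itemize}

Every orbit carries the symplectic form $\omega_x([\xi,x],[\eta,x])=\la x,[\xi,\eta]\ra$. If a map $\psi$ takes values in one orbit, then $(c\psi)^*\omega=c\,\psi^*\omega$ for every scalar $c$. If $\psi=\Ad_u b_0$, with $b_0$ fixed and $u$ a $G$-valued function, the Maurer--Cartan equation gives
\begin{equation}\label{MC}
\psi^*\omega=-{\rm d}\la b_0,u^{-1}{\rm d}u\ra .
\end{equation}
Finally, let $K$ be a subspace of codimension $s$ in a symplectic vector space $E$. Its radical lies in its symplectic orthogonal, so
\begin{equation}\label{LA}
{\rm rank}\,(\omega|_K)\ \ge\ \dim E-2s,\qquad\text{with equality if $K$ is coisotropic.}
\end{equation}

\section{Lie--Hamilton systems and weighted coproducts}

Let $N$ be a Poisson manifold of dimension $n$. A {\it Lie--Hamilton system} $X$ on $N$ is given by the Hamiltonian vector fields of a family of functions $\{h_t\}_{t\in\R}$ that generates a finite-dimensional Lie algebra, its {\it Lie--Hamilton algebra} \cite{CLS13}. We write $v\mapsto h_v$ for an isomorphism of $\g$ onto this algebra, and $X_v=\{\cdot,h_v\}$. We assume throughout that $N$ is connected and that the data are real analytic. {\it Generic} means outside a proper analytic subset. The {\it rank} of a family of functions is the generic dimension of the span of their differentials.

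The {\it momentum map} $J:N\to\g^*$ is defined by $J(x)(v)=h_v(x)$. Its image spans $\g^*$, because $v\mapsto h_v$ is injective. If $\g$ is reductive, then ${\rm d}J(X_v)=[v,J]$. On $N^m$ we use the product Poisson structure and write
\[
\mu_i=J(x_{(i)}),\qquad \mu=(\mu_1,\dots,\mu_m),\qquad \mu(c)=\sum_{i=1}^m c_i\mu_i,\qquad M_k=\sum_{i=1}^k\mu_i ,
\]
with $M_0=0$. Let $\widetilde X_v$ be the diagonal prolongation of $X_v$ to $N^m$. Since the $h_t$ generate the Lie--Hamilton algebra, a $t$-independent function is a constant of motion for the prolongation of $X$ if and only if all the $\widetilde X_v$ annihilate it. We call such a function, possibly defined only locally, a {\it constant}. It is {\it collective} if it is a function of $\mu$. Where $J$ is an immersion, every constant is locally collective. For functions of $\mu$ the bracket is
\begin{equation}\label{PB}
\{F,F'\}=\sum_{i=1}^m\mu_i([{\rm d}_iF,{\rm d}_iF']),
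\end{equation}
where ${\rm d}_iF\in\g$ is the partial differential with respect to $\mu_i$.

\begin{definition}
The {\it weighted coproduct} with weights $c\in\R^m$ is the algebra morphism $\Delta_c:S_\g\to S_\g^{\otimes m}$ that sends $v\in\g$ to $\sum_i c_i\,1\otimes\dots\otimes v\otimes\dots\otimes1$, with $v$ in position $i$. It turns a Casimir function $C$ into the function $C(\mu(c))$ on $N^m$. We denote by $\cP_m$ the linear span of all these functions, and by $\cB_m\subset\cP_m$ the span of the functions $C(M_{k-1}+z\mu_k)$ with $z\in\R$ and $1\le k\le m$.
\end{definition}

The constants $F^{(k)}$ of \cite{BCHLS} are the functions $C(M_k)\in\cB_m$, and their permutations lie in $\cP_m$. Taking leading coefficients in $z$ shows that $C(\mu_k)\in\cB_m$ too. The next statement is known \cite{FM03,Jo10}, and we recall its proof.

\begin{proposition}\label{Basic}
For any $\g$, the elements of $\cP_m$ are constants, and those of $\cB_m$ are in involution.
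\end{proposition}
\begin{proof}
With $\xi={\rm d}C_{\mu(c)}$ we have $\widetilde X_vC(\mu(c))=\mu(c)([\xi,v])=0$. Now take $F=C(M_{j-1}+z\mu_j)$ and $F'=C'(M_{k-1}+z'\mu_k)$. Let $\xi$ and $\xi'$ be the differentials of $C$ and $C'$ at these arguments. If $j<k$, then (\ref{PB}) equals $(M_{j-1}+z\mu_j)([\xi,\xi'])=0$. If $j=k$ and $z\ne z'$, then both $M_{k-1}+z\mu_k$ and $M_{k-1}+z'\mu_k$ vanish on $[\xi,\xi']$. So do $M_{k-1}$ and $\mu_k$, and (\ref{PB}) vanishes. The case $z=z'$ follows by continuity.
\end{proof}

\begin{definition}
Let $\g$ be reductive. We denote by $\kappa$ the generic rank of ${\rm d}J$ and by $\rho_m$ the generic dimension of $[\g,M_m]$. We let $m_0$ be the least $m$ such that the common centraliser of $\mu_1,\dots,\mu_m$ is $\z$ at a generic point of $N^m$.
\end{definition}

We have $2\le m_0\le r$, since one element has a centraliser larger than $\z$ and $J(N)$ spans $\g$. The following lemma lets us work on complex orbits. Its proof is given in the Appendix.

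\begin{lemma}\label{Transfer}
Let $\g$ be reductive.\\
(i) Let $A$ be a matrix of real polynomials on $\g^m$. At a generic point of $N^m$, the rank of $A(\mu)$ is the maximal rank of $A$ on $G\mu_1\times\dots\times G\mu_m$.\\
(ii) At a generic $x\in N$, the kernel of ${\rm d}\chi$ on the image of ${\rm d}J_x$ is $[\g,J(x)]$.
\end{lemma}

\section{On constants of motion in involution}

In this section and the next, $\g$ is reductive. We first show that the forms $\omega$ behave well when a family of orbits degenerates to a smaller orbit. We then use this to bound the size of the level sets of $\cB_m$.

\subsection{Symplectic forms along isospectral families}

The first lemma is a version of the isotropy of $\cO\cap(\lambda+\mathfrak n)$ in an orbit $\cO$ \cite[Theorem 3.3.7]{CG}. The idea of proving isotropy of fibres by reduction to a Borel subalgebra is taken from Ginzburg's work on the global nilpotent cone \cite{Gi01}.

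\begin{lemma}\label{Borel}
Let $S$ be a complex manifold and $\lambda\in\mathfrak h$. Let $g:S\to G$ and $b:S\to\lambda+\mathfrak n$ be holomorphic, and suppose that $\psi=\Ad_gb$ takes values in one orbit. Then $\psi^*\omega=-{\rm d}\la b,g^{-1}{\rm d}g\ra$.
\end{lemma}
\begin{proof}
The claim is local, so we may take $S$ to be a ball on which $b=\Ad_ub_0$, with $u$ holomorphic and $b_0\in\lambda+\mathfrak n$ fixed. Applying (\ref{MC}) to $gu$ gives
\[
\psi^*\omega=-{\rm d}\la b,g^{-1}{\rm d}g\ra-{\rm d}\la b_0,u^{-1}{\rm d}u\ra .
\]
On a dense open subset of $S$, the map $u$ takes values in one Bruhat cell. There $u=p\,\dot w\,q$, with $\dot w$ constant and $p,q$ holomorphic maps into $B$. Both $b_0$ and $\Ad_{\dot wq}b_0=\Ad_{p^{-1}}b$ lie in $\lambda+\mathfrak n$, and $\mathfrak n$ is orthogonal to $\mathfrak b$. Hence
\[
\la b_0,u^{-1}{\rm d}u\ra=\la \Ad_{p^{-1}}b,p^{-1}{\rm d}p\ra+\la b_0,q^{-1}{\rm d}q\ra=\la\lambda,p^{-1}{\rm d}p+q^{-1}{\rm d}q\ra .
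\]
This form is closed, because $\lambda$ is orthogonal to $[\mathfrak b,\mathfrak b]$.
\end{proof}

Let $Z$ be a smooth irreducible complex variety, and let $\psi:Z\to\gc$ be a morphism with $\chi\circ\psi$ constant. By (F1), $\psi$ maps a dense open subset of $Z$ into one orbit. So $\psi^*\omega$ is a well-defined rational $2$-form on $Z$. We call a morphism $\phi:Z\times\C\to\gc$ {\it isospectral} if $\chi\circ\phi_z$ is constant for each $z\in\C$, where $\phi_z=\phi(\cdot,z)$.

\begin{lemma}\label{Poly}
If $\phi$ is isospectral, then $\phi_z^*\omega$ is a polynomial function of $z$ on the whole of $\C$, including the values at which the orbit drops in dimension.
\end{lemma}
\begin{proof}
Shrinking $Z$, we assume that it is affine and has \'etale coordinates $s_1,\dots,s_d$. Let $W\subset Z\times\C$ be the open set where $\ad_\phi$ has maximal rank. By (F5), $\partial\phi/\partial s_i$ lies in $[\gc,\phi]$ on $W$. Cramer's rule gives, locally on $W$, regular maps $\xi_i$ with $\partial\phi/\partial s_i=[\xi_i,\phi]$. The functions $f_{ij}=\la\phi,[\xi_i,\xi_j]\ra$ are regular on $W$, and there they are the coefficients of $\phi_z^*\omega$. We prove two claims for every prime divisor $D\subset Z\times\C$:
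\begin{itemize}
\item[(a)] the $f_{ij}$ have no pole along $D$;
\item[(b)] if $D=Z\times\{z_0\}$, their restrictions to $D$ are the coefficients of $\phi_{z_0}^*\omega$.
\end{itemize}
Since $Z\times\C$ is smooth, (a) gives $f_{ij}\in\C[Z][z]$, and then (b) finishes the proof.

Every element of $\gc$ lies in a Borel subalgebra. So there is a Borel subalgebra containing $\phi$ that is defined over a finite extension of the function field of $Z\times\C$. Let $\pi:Y\to Z\times\C$ be the normalisation in this extension, and let $y_0$ be a general point of a prime divisor above $D$. As $Y$ is normal and $G/B$ is projective, $Y$ is smooth at $y_0$ and the resulting rational map from $Y$ to $G/B$ is regular there. On a neighbourhood of $y_0$ we lift it to a holomorphic map $g$ into $G$. Then
\[
\phi\circ\pi=\Ad_gb,\qquad \Theta:=-{\rm d}\la b,g^{-1}{\rm d}g\ra ,
\]
where $b$ is a holomorphic map into $\mathfrak b$ and $\Theta$ is a holomorphic $2$-form. By (F1), the $\mathfrak h$-component of $b$ is locally constant on each level set of $z$. Lemma \ref{Borel} shows that $\Theta$ and $\pi^*\phi_z^*\omega$ agree on these level sets, wherever $\phi_z$ takes its values locally in one orbit.

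Choose coordinates $u_0,\dots,u_d$ near $\pi(y_0)$ with $D=\{u_0=0\}$. Since $y_0$ is general, $Y$ has coordinates $\tau,u_1,\dots,u_d$ near $y_0$ in which $\pi$ is given by $u_0=\tau^e$, for some $e\ge1$.

If $D=Z\times\{z_0\}$, we take $u_0=z-z_0$ and $u_i=s_i$. Then $f_{ij}\circ\pi=\Theta(\partial_{u_i},\partial_{u_j})$ is holomorphic, which proves (a). On $\tau=0$ the right-hand side is the coefficient of $\phi_{z_0}^*\omega$, which proves (b).

Otherwise $z$ is not constant on $D$, and we take $u_d=z$. Modulo ${\rm d}z$, write $\phi_z^*\omega=\sum_{0\le i<j<d}f'_{ij}\,{\rm d}u_i\wedge{\rm d}u_j$. Comparison with $\Theta$ shows that $f'_{ij}\circ\pi$, for $i>0$, and $\tau^{e-1}f'_{0j}\circ\pi$ are holomorphic. A pole along $D$ would pull back to a pole of order at least $e$ in $\tau$. So the $f'_{ij}$ have no pole along $D$, and neither do the $f_{ij}$.
\end{proof}

\begin{proposition}\label{Add}
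Let $y_0,\dots,y_k:Z\to\gc$ be morphisms such that $\phi_z=y_0+zy_1+\dots+z^ky_k$ is isospectral. Then $\phi_z^*\omega$ is a polynomial in $z$ of degree at most $k$, and its coefficient of $z^k$ is $y_k^*\omega$. In particular, for $k=1$,
\begin{equation}\label{AddEq}
(y_0+zy_1)^*\omega=y_0^*\omega+z\,y_1^*\omega .
\end{equation}
\end{proposition}
\begin{proof}
The reversed polynomial $\phi'_z=z^k\phi_{1/z}$ is isospectral as well, because the $C_j$ are homogeneous. By Lemma \ref{Poly}, $\sigma(z)=\phi_z^*\omega$ and $\sigma'(z)=(\phi'_z)^*\omega$ are polynomials. They satisfy $\sigma(z)=z^k\sigma'(1/z)$ for $z\neq0$, and $\sigma'(0)=y_k^*\omega$.
\end{proof}

\subsection{Maximal families in involution}

\begin{proposition}\label{Orb}
Let $\cO=\cO_1\times\dots\times\cO_m$ be a product of arbitrary orbits in $\gc$, and let $\delta$ be the maximum of $\dim[\gc,M_m]$ on $\cO$. Then $\cB_m$ has rank $\frac12(\dim\cO-\delta)$ on $\cO$. No involutive family of functions invariant under the diagonal action has larger rank.
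\end{proposition}
\begin{proof}
Consider an involutive family of invariants of rank $s$. At a generic point, the common kernel $K$ of their differentials is coisotropic. It contains the vectors $([\xi,\mu_i])_i$, on which the symplectic form is $\la M_m,[\xi,\eta]\ra$, a form of rank $\delta$. By (\ref{LA}), $\dim\cO-2s\ge\delta$. This proves the upper bound, which applies to $\cB_m$ by Proposition \ref{Basic}.

Now let $s$ be the rank of $\cB_m$. Let $Z$ be a smooth irreducible open piece, of codimension $s$ in $\cO$, of a generic level set. On $Z$ each $M_{k-1}+z\mu_k$ is isospectral, so (\ref{AddEq}) gives $M_k^*\omega=M_{k-1}^*\omega+\mu_k^*\omega$. Summing over $k$, we get
\begin{equation}\label{Sum}
\mu_1^*\omega+\dots+\mu_m^*\omega=M_m^*\omega
\end{equation}
on a dense open subset of $Z$. The left-hand side is the restriction to $Z$ of the symplectic form of $\cO$. The right-hand side has rank at most $\delta$. By (\ref{LA}), $\dim\cO-2s\le\delta$.
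\end{proof}

\begin{theorem}\label{ThInv}
Let $X$ be a Lie--Hamilton system with a reductive Lie--Hamilton algebra, and let $m\ge1$. Then $\cB_m$ is an involutive family of constants on $N^m$ of rank exactly
\begin{equation}\label{Count}
m\kappa-\tfrac12\,(m\rho_1+\rho_m).
\end{equation}
No involutive family of collective constants has larger rank. If $\kappa=n$, no involutive family of constants has larger rank.
\end{theorem}
\begin{proof}
Fix a generic point of $N^m$. The image $T\subset\g^m$ of ${\rm d}\mu$ has dimension $m\kappa$. It contains $E=\bigoplus_i[\g,\mu_i]$, of dimension $m\rho_1$. By Lemma \ref{Transfer}(ii), $E$ is the common kernel in $T$ of the differentials of the functions $C_j(\mu_i)\in\cB_m$. So the rank of $\cB_m$ is $m(\kappa-\rho_1)$ plus the rank of its differentials on $E$. By Lemma \ref{Transfer}(i), the latter is the rank of $\cB_m$ on $G\mu_1\times\dots\times G\mu_m$, and $\delta=\rho_m$ for this product. Proposition \ref{Orb} gives the value $\frac12(m\rho_1-\rho_m)$, and (\ref{Count}) follows.

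For any involutive family of collective constants, the first paragraph of the proof of Proposition \ref{Orb} applies to $E$. It bounds the rank on $E$ by $\frac12(m\rho_1-\rho_m)$. The rank on $T$ exceeds this by at most $\dim T/E=m(\kappa-\rho_1)$.
\end{proof}

When $\kappa=\rho_1=\rho_m=2$, as for the planar $\mathfrak{sl}(2,\R)$ and $\mathfrak{su}(2)$ systems of \cite{BCHLS}, formula (\ref{Count}) gives $m-1$. So the original count is optimal for those systems.

\section{Complete sets of constants of motion}

We now drop involutivity and look for all constants. We say that a family of invariant polynomials on $\gc^m$ is {\it complete at} $\mu$ if the common kernel of their differentials at $\mu$ is exactly
\[
[\gc,\mu]=\{([\xi,\mu_1],\dots,[\xi,\mu_m]):\xi\in\gc\}.
\]

\subsection{Constants of motion from Casimir functions}

The elements of $\cP_m$ are the polarisations of the Casimir functions. In general they do not generate all invariants, and for $m=2$ they may have too small a transcendence degree \cite{LMP}. The next lemma adapts Dixmier's division argument for vector fields tangent to adjoint orbits \cite{Di79}.

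\begin{lemma}\label{Dix}
If $\Sigma=\{c\in\C^m:\mu(c)\text{ is not regular}\}$ has codimension at least $3$, then $\cP_m$ is complete at $\mu$.
\end{lemma}
\begin{proof}
Let $\nu\in\gc^m$ be in the common kernel, and put $\nu(c)=\sum_ic_i\nu_i$. Then $\la\nabla C_j(\mu(c)),\nu(c)\ra=0$ for all $j$ and $c$. On $U=\C^m\setminus\Sigma$ the map $\ad_{\mu(c)}$ has constant rank, and by (F2) its image contains $\nu(c)$. So the equation $[\xi(c),\mu(c)]=\nu(c)$ has regular solutions locally on $U$. Two solutions differ by a section of $\ker\ad_{\mu(c)}$, which is a trivial bundle by (F2). By (F4), there is a solution $\xi(c)$ on the whole of $U$, and it is a polynomial. Comparing terms of degree one gives $\nu_i=[\xi(0),\mu_i]$ for all $i$.
\end{proof}

\begin{lemma}\label{Codim}
Let $m\ge3$ and let $\cO$ be a product of $m$ orbits. Suppose that at some point of $\cO$ any $m-1$ of the $\mu_i$ have common centraliser $\z_\C$, and that any $m-2$ of them have a regular sum. Then $\Sigma$ has codimension at least $3$ for generic $\mu\in\cO$.
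\end{lemma}
\begin{proof}
Divide $\C^m$ into the tori $T_I$ of vectors with support $I\subset\{1,\dots,m\}$. If $|I|\le m-3$, then $T_I$ already has codimension at least $3$. If $|I|=m-2$, then $\Sigma\cap T_I$ is a proper closed subset of $T_I$ for generic $\mu$, which is enough.

Let $|I|\ge m-1$. Let $\cO^\circ\subset\cO$ be the dense open set where the $\mu_i$ with $i\in I$ have common centraliser $\z_\C$. Consider the map $\cO^\circ\times T_I\to\s_\C$ that sends $(\mu,c)$ to the $\s_\C$-component of $\mu(c)$. The image of its differential contains $\sum_{i\in I}[\gc,\mu_i]=\z_\C^\perp=\s_\C$, so it is a submersion. By (F3), the preimage of the non-regular set has codimension at least $3$. Hence so has its fibre over a generic $\mu$.
\end{proof}

\subsection{Constants of motion from a polynomial frame}

For $m\ge m_0+1$ we build a moving frame \cite{FO99} that is polynomial in the momenta. Put $M=M_{m-1}$ and
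\begin{equation}\label{Frame}
w_k=\ad_M^k\,\mu_m\quad(1\le k\le r-\ell),\qquad w_{r-\ell+j}=\nabla C_j(M)\quad(1\le j\le\ell).
\end{equation}
These maps are equivariant, so the polynomials
\[
\la w_j,w_k\ra,\qquad \la w_j,[w_k,w_l]\ra,\qquad \la w_j,\mu_i\ra
\]
are constants. We denote their span by $\cQ_m$.

\begin{lemma}\label{Basis}
If $m\ge m_0+1$, then at a generic point of $N^m$ the vectors (\ref{Frame}) form a basis of $\g$ and $\cQ_m$ is complete at $\mu$.
\end{lemma}
\begin{proof}
As $m-1\ge m_0$, we generically have $\sum_{i<m}[\g,\mu_i]=\s$. So the $\s$-component of $M$ is generically a submersion on $N^{m-1}$. We can therefore fix $x_{(1)},\dots,x_{(m-1)}$ so that $M$ is regular semisimple and its roots take distinct values $\alpha(M)$. Since $J(N)$ spans $\g$ and $J$ is analytic, a generic $\mu_m$ has a nonzero component $\mu_m^\alpha$ in each of the $r-\ell$ root spaces. By Vandermonde's determinant, the vectors $w_k=\sum_\alpha\alpha(M)^k\mu_m^\alpha$ span the sum of the root spaces. By (F2), the remaining $w_j$ span the Cartan subalgebra. So the determinant of the frame is a nonzero analytic function on $N^m$.

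Let $\nu$ be in the common kernel of the differentials at a point where this determinant is nonzero. Define a linear map $L$ of $\gc$ by letting $Lw_j$ be the derivative of $w_j$ along $\nu$. The first set of polynomials shows that $L$ is skew, and the second then shows that it is a derivation. The gradients of the linear $C_j$ are constant and span $\z$, so $L\z=0$. Hence $L=\ad_\xi$ for some $\xi\in\s_\C$. The third set gives $\la w_j,\nu_i-L\mu_i\ra=0$ for all $j$, so $\nu_i=[\xi,\mu_i]$.
\end{proof}

\begin{theorem}\label{ThAll}
Let $X$ be a Lie--Hamilton system with a reductive Lie--Hamilton algebra $\g=\z\oplus\s$. Let $\mathcal F$ be one of the following families:
\begin{itemize}
\item[(a)] $\cP_m$, with $m\ge m_0+2$;
\item[(b)] $\cP_m$, with $m=m_0+1$, provided that $M_{m_0-1}$ is generically regular;
\item[(c)] $\cQ_m$, with $m\ge m_0+1$.
\end{itemize}
Then, at a generic point of $N^m$, $\mathcal F$ is complete at $\mu$. Its rank is exactly $m\kappa-\dim\s$, and near a generic point every collective constant is a function of elements of $\mathcal F$. If $\kappa=n$, this holds for every constant.
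\end{theorem}
\begin{proof}
In case (c), completeness is Lemma \ref{Basis}. In cases (a) and (b), a generic point of $N^m$ satisfies the hypotheses of Lemma \ref{Codim}. Indeed, $m-1\ge m_0$ in both cases, and in case (a) a sum of $m-2\ge m_0$ momenta is generically regular, as in the proof of Lemma \ref{Basis}. By Lemma \ref{Dix}, the differentials of $\cP_m$ on $\gc^m$ have rank $mr-\dim\s$ at a generic point of $G\mu_1\times\dots\times G\mu_m$. By Lemma \ref{Transfer}(i), they have this rank at $\mu$. Their kernel contains $[\gc,\mu]$, which has dimension $\dim\s$, so it equals $[\gc,\mu]$.

The image of ${\rm d}\mu$ has dimension $m\kappa$ and contains $[\g,\mu]$, which gives the rank. The common kernel of the differentials of $\mathcal F$ on $N^m$ is spanned by $\ker{\rm d}\mu$ and the vectors $\widetilde X_v$. The differential of any collective constant vanishes on this space, and the remaining assertions follow.
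\end{proof}

\section{Superposition rules from weighted coproducts}

We say that a family of constants on $N^{k+1}$ {\it yields a superposition rule with $k$ particular solutions} if their partial differentials in $x_{(k+1)}$ span the cotangent space of $N$ at a generic point of their domain. One can then equate $n$ of them to parameters and solve for $x_{(k+1)}$ by the implicit function theorem. Every superposition rule arises in this way \cite{CGM07}. As usual, the rules are local.

We begin with an arbitrary $\g$. Let $\f\subset\g$ be the span of all differentials ${\rm d}C_\mu$, where $C$ is a Casimir function and $\mu\in\g^*$. It is an ideal, by equivariance. It is the analogue for polynomial Casimir functions of Ooms' Frobenius semiradical \cite{Oo97}.

\begin{proposition}\label{Crit}
For any Lie--Hamilton system, the following are equivalent:
\begin{itemize}
\item[(i)] the Poisson algebra generated by $\cP_m$ yields a superposition rule for some $m$;
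\item[(ii)] the differentials ${\rm d}h_v$, with $v\in\f$, span $T_x^*N$ at a generic $x$;
\item[(iii)] $\cP_{r+1}$ yields a superposition rule with $r=\dim\g$ particular solutions.
\end{itemize}
\end{proposition}
\begin{proof}
Every Casimir function is constant along the annihilator of $\f$, so it lies in $S_\f$. Since $\f$ is a subalgebra, the Poisson algebra in (i) consists of polynomials in the $h_v(x_{(i)})$ with $v\in\f$. Thus (i) implies (ii). At a generic point of $N^{r+1}$, the momenta $\mu_1,\dots,\mu_r$ form a basis of $\g^*$. So $\mu(c)$, with $c_{r+1}=1$, takes every value in $\g^*$. The partial differential of $C(\mu(c))$ in $x_{(r+1)}$ is ${\rm d}h_v$ with $v={\rm d}C_{\mu(c)}$, and these $v$ span $\f$. Thus (ii) implies (iii), which implies (i).
\end{proof}

For the Heisenberg algebra, for instance, $\f$ is the centre. For a reductive algebra $\f=\g$, so condition (ii) reads $\kappa=n$. In that case the number of solutions can be made minimal.

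\begin{theorem}\label{ThSup}
Let $X$ be a Lie--Hamilton system with a reductive Lie--Hamilton algebra. If $\kappa<n$, no family of collective constants yields a superposition rule. If $\kappa=n$, then:\\
(i) $\cQ_{m_0+1}$ yields a superposition rule with $m_0$ particular solutions, and no superposition rule uses fewer.\\
(ii) $\cP_{m_0+2}$ yields a superposition rule with $m_0+1$ particular solutions. If $M_{m_0-1}$ is generically regular, $\cP_{m_0+1}$ yields one with $m_0$.\\
(iii) If $w_1,\dots,w_r$ is the frame (\ref{Frame}) built from $m_0+1$ generic solutions, the momentum of any solution $x(t)$ is determined by the linear equations
\[
\la J(x(t)),w_j(t)\ra=k_j,\qquad j=1,\dots,r,
\]
where the $k_j$ are independent of $t$.
\end{theorem}
\begin{proof}
The partial differential of a collective constant vanishes on $\ker{\rm d}J$, which proves the first claim. Let $\kappa=n$, and let $\mathcal F$ be a family from Theorem \ref{ThAll}. Suppose that, at a generic point, a vector $u$ tangent to the last factor is annihilated by the differentials of $\mathcal F$. By completeness, $(0,\dots,0,{\rm d}J(u))=([\xi,\mu_i])_i$ for some $\xi$. As $m-1\ge m_0$, the element $\xi$ is central. So ${\rm d}J(u)=0$ and $u=0$. This proves (ii) and the existence statement in (i).

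The lower bound is Lie's argument. Suppose that a rule uses $k<m_0$ solutions, and fix generic $x_{(1)},\dots,x_{(k)}$. Some $v\notin\z$ commutes with $\mu_1,\dots,\mu_k$, and $X_v$ vanishes at these $k$ points because ${\rm d}J$ is injective there. The constants that define the rule are annihilated by $\widetilde X_v$, so $X_v(x_{(k+1)})=0$ for all $x_{(k+1)}$ in an open set. By analyticity $X_v=0$. Then $[v,J(N)]=0$, so $v\in\z$, a contradiction.

Finally, the functions $\la J(x),w_j\ra$ are constants on $N^{m_0+2}$, by equivariance. So (iii) follows from Lemma \ref{Basis}.
\end{proof}

\section{Applications}

We compute the counts for three families of systems, assuming in each case that the coefficients generate the whole of $\g$. We then give two consequences of Proposition \ref{Add} for classical integrable systems.

\subsection{Matrix Riccati equations}

For (\ref{Ric}) we have $\g=\mathfrak{su}(2p)$, $J(P)={\rm i}(P-\frac12)$, $n=\kappa=\rho_1=2p^2$ and $\ell=2p-1$. Two generic projectors split $\C^{2p}$ into $p$ orthogonal planes with distinct principal angles $\theta_j$. The eigenvalues of $M_2$ are $\pm{\rm i}\cos\theta_j$, so $M_2$ is regular. The centraliser of the pair consists of the traceless matrices that are scalar on each plane, and has dimension $p-1$. A generic third momentum has nonzero components in all root spaces of $M_2$. Hence $m_0=3$, and $\rho_m=4p^2-2p$ for $m\ge2$.

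Theorem \ref{ThInv} gives $(m-2)p^2+p$ constants in involution. By Theorem \ref{ThAll}(b) and (a), the traces ${\rm tr}\,(\sum_ic_iP_i)^k$ form a complete set for all $m\ge4$. They yield a superposition rule with three solutions. With weights $0$ and $1$, at most $7(2p-1)$ independent constants involve the fourth copy, fewer than the $2p^2$ required once $p\ge7$. Superposition rules for matrix Riccati equations are known by other methods \cite{HWA}. The point here is that they follow from Casimir functions.

\subsection{Lax equations on regular orbits}

Let $\g$ be semisimple, and consider $\dot x=[A(t),x]$ on a connected regular real orbit, so that $n=r-\ell$. Let $\{e,h,f\}$ be a principal $\mathfrak{sl}_2$-triple. Rescaled conjugates of any regular element approach $e$, and also $f$ \cite{Ko63}. The common centraliser of $e$ and $f$ is zero, so $m_0=2$. Thus $\cB_m$ has rank $\frac12(m-1)(r-\ell)$, the family $\cP_m$ is complete for every $m\ge3$, and $\cP_3$ yields a superposition rule with two solutions.

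The bound $m\ge3$ is sharp unless $\gc$ is a sum of copies of $\mathfrak{sl}_2$. Indeed, $\cP_2=\cB_2$ has rank $\frac12(r-\ell)$, whereas there are $r-2\ell$ independent constants on $N^2$.

\subsection{Linear Hamiltonian systems}

Let $\g=\mathfrak{sp}(2k,\R)$ act on $N=\R^{2k}\setminus\{0\}$. The momenta lie on the minimal nilpotent orbit, and $\kappa=\rho_1=2k$. For $m\le2k$, the sum $M_m$ corresponds to a generic symmetric matrix of rank $m$, and these form a variety of dimension $2km-\binom m2$. The nonzero eigenvalues of $M_m$ are those of the skew Gram matrix of $x_{(1)},\dots,x_{(m)}$, so $\chi$ has rank $\lfloor m/2\rfloor$ on this variety. By (F1), $\rho_m=2km-\binom m2-\lfloor m/2\rfloor$, and (\ref{Count}) equals $\lfloor m^2/4\rfloor$. This is the size of the Gelfand--Tsetlin system of $\mathfrak{so}(m)$, as expected, since the Gram entries span that algebra. It checks the formula in a case where the action is not locally free for $m<2k$.

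\subsection{Gaudin models and the argument shift method}

The two families below are known to be in involution \cite{MF,Pa03}. Panyushev and Yakimova proved statement (ii) for regular and closed orbits. They also proved it for all orbits when $a$ lies in a dense open set, using Elashvili's equality \cite{PY}.

\begin{corollary}\label{Gaudin}
Let $\g$ be reductive.\\
(i) Let $\cO$ and $\delta$ be as in Proposition \ref{Orb}, and let $z_1,\dots,z_m$ be distinct. The Gaudin Hamiltonians, that is, the coefficients in $z$ of the $C_j(\phi_z)$ for $\phi_z=\sum_i\mu_i\prod_{k\ne i}(z-z_k)$, have the maximal rank $\frac12(\dim\cO-\delta)$ on $\cO$.\\
(ii) For every regular $a\in\gc$ and every orbit $\cO$, the functions $C_j(x+za)$ have rank $\frac12\dim\cO$ on $\cO$.
\end{corollary}
\begin{proof}
Let $Z$ be a smooth irreducible open piece of a generic level set.

(i) By Proposition \ref{Add}, $\phi_z^*\omega$ has degree at most $m-1$, with coefficient $M_m^*\omega$ at $z^{m-1}$. Its value at $z_i$ is $\prod_{k\ne i}(z_i-z_k)\,\mu_i^*\omega$. Lagrange interpolation gives (\ref{Sum}), and we conclude as in Proposition \ref{Orb}.

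(ii) By (\ref{AddEq}), $(a+zx)^*\omega=z\,x^*\omega$ on $Z$. Let $S$ be a small submanifold through $a$ that is complementary to its orbit. By (F2), we may assume that $\chi$ is injective on $S$. The map $G\times S\to\gc$ is a submersion at $(1,a)$, so it has a local section through that point. Thus, locally on $Z$ and for small $z$, we have $a+zx=\Ad_{g(x,z)}b(z)$, with $g(x,0)=1$ and $b(z)\in S$ independent of $x$. The derivatives of $g$ along $Z$ are $O(z)$, so $(a+zx)^*\omega=O(z^2)$. Hence $x^*\omega=0$. So $Z$ is isotropic and the rank is at least $\frac12\dim\cO$. Involutivity gives the opposite inequality.
\end{proof}

Bolsinov's criterion \cite{Bo91}, in the form of \cite[Lemma 2.1]{PY}, says that if the conclusion of (ii) holds on the orbit of $x$, then the centraliser of $x$ has index $\ell$. Hence Corollary \ref{Gaudin} implies Elashvili's equality: every centraliser in $\gc$ has index $\ell$. This equality is already a theorem, whose proof was completed in \cite{CM10} by case analysis and computer calculations. The argument above uses neither.

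\section{Conclusions and outlook}

Once the coproduct carries weights, it can be decided in advance what the coalgebra method will deliver. For any Lie--Hamilton algebra, the ideal $\f$ determines whether it gives a superposition rule. For a reductive one, it gives a maximal involutive family of collective constants on any number of copies, and all collective constants on $m_0+2$ or more copies.

Two questions remain open. First, when $M_{m_0-1}$ is not generically regular, we reach the minimal number of solutions with $\cQ_{m_0+1}$, and we do not know whether $\cP_{m_0+1}$ alone suffices. Second, the exact counts use reductivity. It would be useful to have them for algebras such as the two-photon algebra, where Proposition \ref{Crit} gives only the bound $\dim\g$ on the number of solutions.

\appendix
\section*{Appendix}

Here we prove Lemma \ref{Transfer}.

(i) Take a point of $N^m$ at which $A(\mu)$ has its maximal rank $s$ over $N^m$. Since ${\rm d}J(X_v)=[v,J]$, the flows of the $X_v$, applied separately in each factor, carry $\mu$ to $(e^{\ad\,v_1}\mu_1,\dots,e^{\ad\,v_m}\mu_m)$ for all small $v_i\in\g$. Every minor of $A$ of size $s+1$ vanishes at these points. It is holomorphic in the $v_i$, so it vanishes for all $v_i\in\gc$. It therefore vanishes on an open subset of the irreducible variety $G\mu_1\times\dots\times G\mu_m$, and hence on all of it.

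(ii) Near a generic $x$, both the rank of ${\rm d}(\chi\circ J)$ and the dimension of $[\g,J]$ are constant. So the level set of $\chi\circ J$ through $x$ is locally a submanifold with tangent space $\ker{\rm d}(\chi\circ J)_x$. By (F5), $J$ maps it locally into the orbit of $J(x)$. Thus ${\rm d}J$ maps this tangent space into $[\gc,J(x)]\cap\g=[\g,J(x)]$. The opposite inclusion follows from ${\rm d}J(X_v)=[v,J]$ and the invariance of $\chi$. \qed

\end{document}
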